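# Toric promotion on a forest rotates the edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant determined the orbit sizes of toric promotion on the labelings of a forest. We give a short, self-contained proof. Root the relevant tree at the vertex labeled 1 and move each of its other labels onto the edge leading toward the root. In these coordinates, toric promotion is a power of a map that rotates a list and moves the root by a transposition. The theorem then follows because the edge transpositions of a tree multiply to a single cycle. The same coordinates prove the generalization with refractions due to Adams, Defant and Striker.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n\ge 2$ vertices. A *labeling* is a bijection $\sigma\colon V\to\{1,\dots,n\}$. We identify it with the word
$$w=(w_1,\dots,w_n),\qquad w_i=\sigma^{-1}(i).$$
The *toggle* $\tau_i$ swaps $w_i$ and $w_{i+1}$ (indices mod $n$) if they are not adjacent in $G$, and does nothing if they are. *Toric promotion* is
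$$\operatorname{TPro}=\tau_n\cdots\tau_2\tau_1 .$$
Throughout, maps are composed from right to left.

**Theorem 1** (Defant [4, Theorem 1.3]). *Let $G$ be a forest with $n\ge2$ vertices, let $\sigma$ be a labeling, and let $t$ be the number of vertices in the component containing $\sigma^{-1}(1)$. The orbit of $\sigma$ under $\operatorname{TPro}$ has size*
$$(n-1)\,\frac{t}{\gcd(t,n)}.$$
*In particular, if $G$ is a tree, every orbit has size $n-1$.*

### Previous proofs

I know of two proofs.

Defant's original proof [4] has four stages. A jeu de taquin analysis shows that $n-1$ divides every orbit size. A winding argument shows that $\operatorname{TPro}^{n-1}$ is the identity on a tree. Results of Defant and Kravitz on friends-and-strangers graphs [5] give the exact orbit sizes of an auxiliary operator. Finally, forests are reduced to trees.

Adams, Defant and Striker [1, Section 5] prove a more general theorem, stated below as Theorem 3. They use stone and coin diagrams, versions of which appear in work of Defant, Madhukara and Thomas [6]. Their key lemma follows a coin through its excursion into a subtree. By induction on the subtree, it determines simultaneously the duration of the excursion, the pairs of vertices that meet during it, and the resulting diagram up to rotation. Seekamp [10] adapts this induction to bridge sums of graphs.

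### What is new

The contribution is the normal form (3) below and the proofs of Theorems 1 and 3 that it gives. The normal form is checked on a single toggle, and the exact orbit size can be read off from it. There is no analysis of excursions, no jeu de taquin or winding argument, and no separate treatment of trees and forests. Section 2 contains the entire proof of Theorem 1 and assumes no outside result.

The ingredients have precedents. The moving frame of Step 1 is the stone diagram of [1, 6], read starting from the stone. Moving labels from the vertices of a rooted tree to its edges is a standard device in the study of factorizations of a cycle; see [9, 8, 2]. Lemma 2 is due to Dénes [7]. For paths, an invariance related to Step 2 is observed in [6, Section 3.3]. Walks around trees are related to factorizations in the affine symmetric group in [3].

## 2. The proof

**Lemma 2** (Dénes). *Regard each edge of a tree as the transposition of its endpoints. The product of all these transpositions, each taken once and in any order, is a single cycle on the vertex set.*

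*Proof.* Multiplying a permutation by a transposition whose entries lie in different cycles merges those two cycles:
$$(x_1\;y_1)\,(x_1\cdots x_p)(y_1\cdots y_q)=(x_1\cdots x_p\;y_1\cdots y_q).$$
Start with no edges and the identity permutation, and insert the edges one at a time. Each edge joins two different components. So at every stage the cycles of the product are the components of the graph built so far. ∎

*Proof of Theorem 1.* Put $m=n-1$, and let $T$ be the component containing $\sigma^{-1}(1)$.

**Step 1: one toggle at a time.** Let $\rho(w_1,\dots,w_n)=(w_2,\dots,w_n,w_1)$ and $\Phi=\rho\tau_1$. Since $\tau_i=\rho^{1-i}\tau_1\rho^{i-1}$, the product of the toggles telescopes:
$$\operatorname{TPro}=\rho^{-n}(\rho\tau_1)^n=\Phi^n .$$
Explicitly,
$$
\Phi(u,v,w_3,\dots,w_n)=
\begin{cases}
(u,w_3,\dots,w_n,v)&\text{if } uv\notin E,\\
(v,w_3,\dots,w_n,u)&\text{if } uv\in E.
\end{cases}
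\tag{1}
$$
In particular, the first letter stays in $T$. Call it the *root*.

**Step 2: replace vertices by edges.** Let $A$ consist of the edges of $T$ and the vertices outside $T$. For $a\in A$, let $s_a$ be the permutation of $V(T)$ that swaps the endpoints of $a$ if $a$ is an edge, and is the identity otherwise.

For $u\in V(T)$, define a bijection $f_u\colon V\setminus\{u\}\to A$ by
$$
f_u(x)=\begin{cases}\text{the first edge of the path from $x$ to $u$}&\text{if }x\in V(T),\\ x&\text{otherwise.}\end{cases}
$$
On $T$, this is the usual matching of each non-root vertex with the edge to its parent. Moving the root across an edge $uv$ changes the parent of no vertex other than $u$ and $v$. Hence, for every edge $uv$ of $T$,
$$f_u(v)=uv=f_v(u),\qquad f_u(x)=f_v(x)\quad\text{for } x\ne u,v. \tag{2}$$

The *code* of a word $(u,w_2,\dots,w_n)$ with $u\in V(T)$ is
$$(u;\,a_1,\dots,a_m),\qquad a_i=f_u(w_{i+1}).$$
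The code determines the word, and $a_1,\dots,a_m$ lists each element of $A$ exactly once. We claim that $\Phi$ acts on codes by
$$
\boxed{(u;\,a_1,a_2,\dots,a_m)\longmapsto\bigl(s_{a_1}(u);\,a_2,\dots,a_m,a_1\bigr).}
\tag{3}
$$
To check this, let $v=w_2$.

- If $uv\notin E$, then $a_1=f_u(v)$ is not an edge containing $u$. So $s_{a_1}(u)=u$, and (3) is the first case of (1).
- If $uv\in E$, then $a_1=uv$ and $s_{a_1}(u)=v$. By (2), the word $(v,w_3,\dots,w_n,u)$ has code $(v;a_2,\dots,a_m,a_1)$. So (3) is the second case of (1).

**Step 3: read off the period.** The $a_i$ are distinct, so by (3) a code can return to itself only after a multiple of $m$ steps. After $qm$ steps it has become
$$\bigl(C^q(u);\,a_1,\dots,a_m\bigr),\qquad\text{where } C=s_{a_m}\cdots s_{a_1}.$$
By Lemma 2, $C$ is a $t$-cycle on $V(T)$. So the orbit of $\sigma$ under $\Phi$ has size exactly $mt$. Since $\gcd(m,n)=1$, its orbit under $\operatorname{TPro}=\Phi^n$ has size
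$$\frac{mt}{\gcd(mt,n)}=(n-1)\frac{t}{\gcd(t,n)}.\qquad\blacksquare$$

## 3. An example and two remarks

Take the path $a-b-c-d-e$ with labels $4,5,1,2,3$, as in [4, Example 1.2]. The five steps of $\Phi$ that make up one toric promotion are as follows.

| step | word | root | list |
|---|---|---|---|
| 0 | $c\,d\,e\,a\,b$ | $c$ | $cd,\ de,\ ab,\ bc$ |
| 1 | $d\,e\,a\,b\,c$ | $d$ | $de,\ ab,\ bc,\ cd$ |
| 2 | $e\,a\,b\,c\,d$ | $e$ | $ab,\ bc,\ cd,\ de$ |
| 3 | $e\,b\,c\,d\,a$ | $e$ | $bc,\ cd,\ de,\ ab$ |
| 4 | $e\,c\,d\,a\,b$ | $e$ | $cd,\ de,\ ab,\ bc$ |
| 5 | $e\,d\,a\,b\,c$ | $e$ | $de,\ ab,\ bc,\ cd$ |

The last word is the labeling $3,4,5,2,1$, in agreement with [4].

**The orbits of $\Phi$.** Exactly $mt$ codes have a list that is a rotation of a given list, so these codes form one orbit of $\Phi$. Thus the orbits of $\Phi$ with root in $T$ correspond bijectively to the cyclic orderings of $A$. For a tree, these are the cyclic orderings of its edges.

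**Defant's auxiliary operator.** The operator $c\operatorname{Pro}=\rho^{-1}\tau_{n-1}\cdots\tau_1$ of [4] equals $\Phi^{n-1}$, by the same telescoping as in Step 1. In our coordinates it fixes the list and applies the cycle $C$ to the root.

## 4. Reflections and refractions

This section is not needed for Theorem 1. It shows that the same code gives the full forest theorem of [1].

Let $G$ be a forest with $n\ge3$ vertices, each of whose edges is declared either a *reflection edge* or a *refraction edge*. Labels now lie in $\mathbb Z/n\mathbb Z$. A *state* is a triple $(\sigma,i,\epsilon)$, where $\sigma$ is a labeling, $i\in\mathbb Z/n\mathbb Z$ and $\epsilon=\pm1$. Writing $e=\{\sigma^{-1}(i),\sigma^{-1}(i+1)\}$, define
$$
\Theta(\sigma,i,\epsilon)=
\begin{cases}
((i\;\,i{+}1)\circ\sigma,\ i+\epsilon,\ \epsilon)&\text{if } e\notin E,\\
(\sigma,\ i+\epsilon,\ \epsilon)&\text{if $e$ is a reflection edge},\\
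((i\;\,i{+}1)\circ\sigma,\ i-\epsilon,\ -\epsilon)&\text{if $e$ is a refraction edge}.
\end{cases}
$$
The *position* of a state is $p=i+(1-\epsilon)/2$, so that $\{p,p+\epsilon\}=\{i,i+1\}$.

Fix an initial state. Let $T$ be the component containing $\sigma^{-1}(p)$, and let $t=|V(T)|$. Since $T$ is a tree, there is a unique function $\delta\colon V(T)\to\{\pm1\}$ that has value $\epsilon$ at $\sigma^{-1}(p)$ and changes sign exactly across the refraction edges. Put $\chi=\bigl|\sum_{u\in V(T)}\delta(u)\bigr|$.

**Theorem 3** (Adams–Defant–Striker [1]). *The orbit of this state under $\Theta$ has size $t\,n(n-1)/\gcd(n,\chi)$.*

*Proof.* Record a state bijectively as $(w,\epsilon,p)$, where $w_k=\sigma^{-1}(p+(k-1)\epsilon)$. In the first two cases of its definition, $\Theta$ acts by
$$(w,\epsilon,p)\mapsto(\Phi(w),\ \epsilon,\ p+\epsilon).$$
In the third case it acts by
$$(w,\epsilon,p)\mapsto\bigl((w_2,w_n,w_{n-1},\dots,w_3,w_1),\ -\epsilon,\ p\bigr).$$
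So in the first two cases the code of $w$ changes by (3). In the third case, (2) shows that it changes by
$$(u;\,a_1,\dots,a_m)\mapsto\bigl(s_{a_1}(u);\,a_m,\dots,a_1\bigr). \tag{4}$$
The sign $\epsilon$ changes exactly when the root $u$ crosses a refraction edge. Hence $\epsilon=\delta(u)$ throughout the orbit, and a state in the orbit is determined by its code and its position.

*The period of the code.* Index the elements of $A$ as $b_j$, for $j\in\mathbb Z/m\mathbb Z$, so that the initial list is $(b_0,b_\epsilon,b_{2\epsilon},\dots)$, where $\epsilon$ is the initial sign. Let a pair $(u,j)\in V(T)\times\mathbb Z/m\mathbb Z$ stand for the code
$$\bigl(u;\ b_j,\ b_{j+\delta(u)},\ \dots,\ b_{j+(m-1)\delta(u)}\bigr).$$
Distinct pairs stand for distinct codes. Whichever of (3) and (4) applies, the step sends $(u,j)$ to $(u',j+\delta(u'))$, where $u'=s_{b_j}(u)$. Thus the step is the permutation $RS$, where
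$$S(u,j)=(s_{b_j}(u),\,j),\qquad R(u,j)=(u,\,j+\delta(u)).$$

The permutation $R$ has one cycle $\{u\}\times\mathbb Z/m\mathbb Z$ for each vertex $u$ of $T$. The permutation $S$ is a product of disjoint transpositions, one for each edge $b_j=uv$ of $T$, exchanging $(u,j)$ and $(v,j)$. As in Lemma 2, multiplying $R$ by these transpositions one at a time merges all its cycles. So $SR$ is a single cycle of length $mt$, and so is its conjugate $RS$. The code therefore has period $mt$, and each pair $(u,j)$ occurs once per period.

*The change in position.* The step taken from $(u,j)$ adds $\delta(u)$ to $p$, unless $b_j$ is a refraction edge containing $u$, in which case it adds $0$. The exceptions come in twos, $(u,j)$ and $(v,j)$ with $b_j=uv$, and then $\delta(u)+\delta(v)=0$. So one period adds
$$m\sum_{u\in V(T)}\delta(u)=\pm m\chi$$
to $p$. Since $\gcd(m,n)=1$, this element has order $n/\gcd(n,\chi)$ in $\mathbb Z/n\mathbb Z$. The orbit therefore has size $mt\cdot n/\gcd(n,\chi)$. ∎

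## References

1. A. Adams, C. Defant and J. Striker, *Toric promotion with reflections and refractions*, arXiv:2404.03649.
2. N. Apostolakis, *A duality for labeled graphs and factorizations with applications to graph embeddings and Hurwitz enumeration*, arXiv:1804.01214.
3. E. Banaian, A. T. N. Hoang, E. Kelley, W. Miller, J. Stack, C. Stephen and N. Williams, *An elaborate new proof of Cayley's formula*, arXiv:2402.07798.
4. C. Defant, *Toric promotion*, Proc. Amer. Math. Soc. 151 (2023), 45–57; arXiv:2112.06843.
5. C. Defant and N. Kravitz, *Friends and strangers walking on graphs*, Combinatorial Theory 1 (2021).
6. C. Defant, R. Madhukara and H. Thomas, *Permutoric promotion: gliding globs, sliding stones, and colliding coins*, arXiv:2305.19961.
7. J. Dénes, *The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs*, Publ. Math. Inst. Hungar. Acad. Sci. 4 (1959), 63–71.
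8. I. Goulden and A. Yong, *Tree-like properties of cycle factorizations*, J. Combin. Theory Ser. A 98 (2002), 106–117; arXiv:math/0106039.
9. P. Moszkowski, *A solution to a problem of Dénes: a bijection between trees and factorizations of cyclic permutations*, European J. Combin. 10 (1989), 13–16.
10. K. Seekamp, *Orbits of toric promotion on bridge sums*, arXiv:2512.00692.
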